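# Estimating the Average of a Lipschitz Function: Efficient Approximation Schemes and Matching Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Kempe gave a PTAS for finding the best distribution from which to draw one sample of a Lipschitz function on a doubling metric, in order to estimate its average. The exponent of $n$ in their running time grows with $1/\varepsilon$. They asked whether the problem is NP-hard and whether their results extend to $k$ samples. For fixed doubling dimension we give a scheme whose running time is additive in $2^{\mathrm{poly}(1/\varepsilon)}$ and linear in $n$, once an approximate median is known. We prove that the problem is strongly NP-hard and has no FPTAS, even in Euclidean $\mathbb R^4$, unless P = NP. We also give schemes for planar and bounded-treewidth metrics, rule out a PTAS for general metrics under a standard assumption, and give a PTAS for weighted averages of $k$ samples.

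## 1. Introduction

Let $(X,d)$ be an $n$-point metric space with a probability measure $\mu$. Write $\mu f=\sum_x\mu_xf(x)$, and let Lip be the set of 1-Lipschitz real functions. "Lipschitz" always means 1-Lipschitz unless a constant is given.

An algorithm draws a point $x$ from a distribution $p$, reads $f(x)$, and estimates $\mu f$. It is optimal to output $f(x)$ itself (Lemma 1). The problem is therefore to minimize
$$E(p)=\max_{f\in\mathrm{Lip}}\ p|f-\mu f|=\max_{f\in\mathrm{Lip}}\sum_xp_x|f(x)-\mu f|.$$
Put $\mathrm{OPT}=\min_pE(p)$, and let $m=\min_o\mu\,d(o,\cdot)$ be the 1-median cost. The space has doubling dimension at most $\beta\ge1$ if every ball is covered by $2^\beta$ balls of half the radius.

### Previous results

For uniform $\mu$, Das and Kempe [DK] obtained:

- a PTAS in doubling dimension $\beta$, running in time $n^{O((2/\gamma)^\beta\log(1/\gamma))}$ with $\gamma=\Theta(\varepsilon/6^\beta)$;
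- an FPTAS for points on a line;
- the bound $\mathrm{OPT}\ge m/(4\cdot6^\beta)$.

They also solved the continuous problem on $[0,1]$ exactly. They left NP-hardness and the case of $k$ samples open. I know of no later improvement of these results.

The closest other work concerns the spread constant [ABS], the largest variance of a Lipschitz function. It can be approximated within $O(\log n)$ [N] and is NP-hard to compute on weighted stars [FLST]. There the sampling distribution is fixed, so that result does not give hardness of choosing $p$.

### New results

Let $0<\varepsilon\le1/2$. In Theorem A(a), time counts arithmetic operations and distance look-ups. Elsewhere, $n^{O(1)}$ means polynomial in the input length.

**Theorem A.** For arbitrary $\mu$, a distribution $p$ with $E(p)\le(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in the following times.

- **(a)** In doubling dimension $\beta$:
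$$O(n^2)+(\beta/\varepsilon)^{O(\beta)}n+2^{(\beta/\varepsilon)^{O(\beta)}}.$$
The output has only $(\beta/\varepsilon)^{O(\beta)}$ atoms. The term $O(n^2)$ can be dropped in a normed space of fixed dimension. It can always be dropped if a small constant failure probability is allowed.
- **(b)** For the metric of an edge-weighted graph of treewidth $w$: $(w/\varepsilon)^{O(w)}n^{O(1)}$.
- **(c)** For the metric of an edge-weighted planar graph: $2^{\varepsilon^{-O(1)}}n^{O(1)}$.

Moreover, **(d)** in every metric an $O(\sqrt{\log n})$-approximation can be computed in polynomial time.

**Theorem B.** Let $\mu$ be uniform. The following hold both for finding $p$ and for approximating the number OPT.

- **(a)** For some constant $c$, approximation within $1+n^{-c}$ is NP-hard for points in Euclidean $\mathbb R^4$ with polynomially bounded integer coordinates.
- **(b)** General metrics admit no PTAS unless $\mathrm{NP}\subseteq\bigcap_{\zeta>0}\mathrm{BPTIME}(2^{n^\zeta})$.

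By B(a), doubling metrics admit no FPTAS unless P = NP. Under the Exponential Time Hypothesis they admit no scheme with running time $2^{(1/\varepsilon)^{o(1)}}n^{O(1)}$. So the dependence $2^{\mathrm{poly}(1/\varepsilon)}$ in A(a) is necessary, up to the degree of the polynomial.

A *$k$-point rule* is a probability measure $Q$ with at most $k$ atoms. It estimates $\mu f$ by the weighted average $Qf$. For a distribution $\Pi$ over such rules, put
$$E(\Pi)=\max_{f\in\mathrm{Lip}}\mathbb E_{Q\sim\Pi}|Qf-\mu f|,\qquad \mathrm{OPT}_k=\min_\Pi E(\Pi).$$
Nodes and weights may be correlated arbitrarily.

**Theorem C.** For fixed $k,\beta,\varepsilon$ and uniform $\mu$, one can compute $\Pi$ with $E(\Pi)\le(1+\varepsilon)\mathrm{OPT}_k$ in polynomial time.

The case $k=1$ is the PTAS of [DK]. For $k\ge2$ the comparison is with randomized weighted averages, not with adaptive or nonlinear estimators.

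## 2. Preliminaries

We use two standard facts.

**Extension (McShane–Whitney).** A Lipschitz function $f$ on $B\subseteq X$ has a largest Lipschitz extension $f^+(y)=\min_{x\in B}(f(x)+d(x,y))$ and a smallest one $f^-(y)=\max_{x\in B}(f(x)-d(x,y))$.

**Stability.** Suppose $|f(x)-f(y)|\le d(x,y)+\eta$ for all $x,y$. Then $f'(x)=\min_y(f(y)+d(x,y))$ is Lipschitz, and $f-\eta\le f'\le f$. Consequently, changing all distances of a pseudometric by at most $\eta$ changes each $E(p)$ by at most $\eta$.

The first lemma is from [DK]. We include a proof that covers arbitrary $\mu$.

**Lemma 1.** Every estimator that samples from $p$ has worst-case expected error at least $E(p)$.

*Proof.* Fix $f\in\mathrm{Lip}$. Use the input $t\pm(f-\mu f)$, with a random sign and $t$ uniform in $[-T,T]$. Suppose $x$ is sampled, and put $a=|f(x)-\mu f|$. Given an observation $y$ with $|y|\le T-a$, the true mean is equally likely to be $y-a$ or $y+a$. Any output then has expected error at least $a$. Let $T\to\infty$. ∎

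Call $X$ *$\alpha$-padded*, where $\alpha\ge1$, if for each $\Delta>0$ there is a random partition $P$ into sets of diameter at most $\Delta$ such that
$$\Pr[B(x,\Delta/\alpha)\subseteq P(x)]\ge1/2\quad\text{for all }x.$$
One can take $\alpha=O(\beta)$ in doubling dimension $\beta$ [GKL], hence $\alpha=O(\log n)$ always. For $K_r$-minor-free graphs one can take $\alpha=O(r^3)$ [KPR, R]. This covers planar graphs and graphs of treewidth $w$.

The next lemma replaces the factor $6^\beta$ of [DK] by $O(\beta)$. The random function in its proof follows Rao [R].

**Lemma 2.** If $X$ is $\alpha$-padded, then $m/(64\alpha)\le\mathrm{OPT}\le m$.

*Proof.* Sampling a median gives the upper bound. For the lower bound, let $e=E(p)$. We may assume $e<m/4$.

Let $C$ have diameter at most $\Delta=m/2$, and take $z\in C$. The function $d(z,\cdot)$ has mean at least $m$ and is at most $m/2$ on $C$. Hence $e\ge p(C)m/2$, so $p(C)<1/2$.

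Take a padded partition $P$ and independent uniform bits $\sigma_C$ for its parts. Put
$$h(x)=\min\{\Delta/\alpha,\ d(x,X\setminus P(x))\},\qquad f(x)=\sigma_{P(x)}h(x).$$
Then $f$ is Lipschitz: this is clear within a part, and for $x,y$ in different parts both values lie in $[0,d(x,y)]$.

Draw $x,y$ independently from $p$. Given $P$ and $x$, with probability at least $1/8$ we have $y\notin P(x)$, $\sigma_{P(x)}=1$ and $\sigma_{P(y)}=0$. Therefore
$$2e\ge\mathbb E|f(x)-f(y)|\ge\tfrac18\mathbb E\,h(x)\ge\frac{\Delta}{16\alpha}=\frac m{32\alpha}.\qquad∎$$

## 3. Proof of Theorem A

Assume $m>0$, since otherwise the problem is trivial. First find a point $o$ with $\mu\,d(o,\cdot)\le4m$. There are three ways to do this.

- Exhaustive search takes time $O(n^2)$.
- A point drawn from $\mu$ has expected cost at most $2m$, so it works with probability at least $1/2$. One can keep the best of several draws.
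- In a normed space, the centroid is within $m$ of a median. The point of $X$ nearest to the centroid therefore has cost at most $3m$.

Scale so that $\mu\,d(o,\cdot)=1$. By Lemma 2, $1/(256\alpha)\le\mathrm{OPT}\le1$. It suffices to achieve additive error $O(\delta)$, where $\delta\le1/2$ is a small constant times $\varepsilon/\alpha$.

### 3.1 Distant points can be replaced by one number

Das and Kempe discretize $f$ at each of $\log n$ distance scales, which causes their large exponent. We show that the distant scales need no discretization. Put
$$R=\delta^{-2},\qquad B=B(o,1/\delta),\qquad B'=B(o,R),\qquad T=\sum_{y\notin B'}\mu_yd(o,y).$$
For $f$ on $B'$, write $\bar f=\sum_{y\in B'}\mu_yf(y)$. For $p$ supported on $B$, define
$$\tilde E(p)=\max\{\,p|f-\bar f-s|:\ f\in\mathrm{Lip}(B'),\ f(o)=0,\ s=\pm T\,\}.$$

**Lemma 3.** Some $p$ supported on $B$ has $E(p)\le\mathrm{OPT}+2\delta$. Every $p$ supported on $B$ satisfies $E(p)\le\tilde E(p)\le E(p)+2\delta$.

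*Proof.* Let an optimal distribution have mass $q$ outside $B$. Testing with $d(o,\cdot)$ gives $q(1/\delta-1)\le1$, so $q\le2\delta$. Moving this mass to $o$ costs at most $q$, because $|f(o)-\mu f|\le1$ for all $f\in\mathrm{Lip}$.

If $f\in\mathrm{Lip}$ and $f(o)=0$, then $|\mu f-\bar f|\le T$. Convexity in $s$ gives $E\le\tilde E$.

Conversely, let $f\in\mathrm{Lip}(B')$ with $f(o)=0$, and let $f^\pm$ be the extreme extensions of $f|_B$ to $X$. On $B'$ we have $f^+\ge f$. Outside $B'$ we have $f^+\ge d(o,\cdot)-2/\delta$. Markov's inequality gives $\mu(X\setminus B')\le\delta^2$. Treating $f^-$ symmetrically, we obtain
$$\mu f^+\ge\bar f+T-2\delta,\qquad \mu f^-\le\bar f-T+2\delta.$$
So for either value of $s$, some convex combination of $f^+$ and $f^-$ has mean within $2\delta$ of $\bar f+s$. This combination is Lipschitz and agrees with $f$ on the support of $p$. ∎

Call a finite family $\mathcal F$ of functions on $B'$, all vanishing at $o$, *faithful* if:

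1. every $f\in\mathrm{Lip}(B')$ with $f(o)=0$ is uniformly within $O(\delta)$ of a member;
2. every member satisfies $|f(x)-f(y)|\le d(x,y)+O(\delta)$.

By stability, every member is then within $O(\delta)$ of a Lipschitz function vanishing at $o$. As in [DK], consider a linear program, here over distributions $p$ on $B$:
$$\min z\quad\text{subject to}\quad p|f-\bar f-s|\le z\qquad(f\in\mathcal F,\ s=\pm T).\tag{1}$$
By Lemma 3, its solution has $E(p)\le\mathrm{OPT}+O(\delta)$. This remains true if each number $\bar f+s$ is perturbed by $O(\delta)$.

### 3.2 Doubling metrics

Greedily construct a $\delta$-net $N\ni o$ of $B'$, with nearest-point map $\pi$. We have $|N|=\delta^{-O(\beta)}$. The net, the masses of the fibres of $\pi$, and $T$ are computed in time $O(n|N|)$.

Let $\mathcal F$ consist of the functions $g\circ\pi$, where
$$g:N\to\delta\mathbb Z,\qquad g(o)=0,\qquad |g(u)-g(v)|\le d(u,v)+\delta.$$
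Rounding down on $N$ proves condition 1, and the triangle inequality proves condition 2. Also $|\mathcal F|\le(2R/\delta+3)^{|N|}$.

Points in the same fibre have identical columns in (1). Keep one point of $B$ from each fibre that meets $B$, and round each $\bar f+s$ to a multiple of $\delta$. The resulting program can be built and solved in time $2^{\delta^{-O(\beta)}}$. Since $\delta=\Theta(\varepsilon/\beta)$, this proves (a).

### 3.3 Bounded treewidth and planar graphs

Suppose we have a weighted graph $H$ of polynomial size and treewidth at most $w$, with $B'\subseteq V(H)$ and $d\le d_H\le d+\delta$ on $B'$. In time $2^{O(w)}n^{O(1)}$ we can compute a rooted binary tree decomposition of width $O(w)$ and depth $h=O(\log n)$ [RS, BH].

Put $\gamma=\delta/(2h+1)$. Let $\mathcal F$ consist of the restrictions to $B'$ of the functions $f:V(H)\to\gamma\mathbb Z\cap[-R-\gamma,R]$ with $f(o)=0$ and
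$$|f(u)-f(v)|\le d_H(u,v)+\gamma\quad\text{whenever $u,v$ share a bag.}$$

For condition 1, extend the given function to $H$, clip it to $[-R,R]$, and round down.

For condition 2, take the tree path from a bag containing $u$ to a bag containing $v$. A shortest $u$–$v$ path visits, in order, the intersections of consecutive bags on this tree path. It thus splits into at most $2h+1$ pieces whose endpoints share a bag. Hence $|f(u)-f(v)|\le d_H(u,v)+\delta$.

Round each term $\mu_yf(y)$ of $\bar f$ to a multiple of $\delta/n$. Partial sums now take $O(Rn/\delta)$ values. To separate over (1), fix $p$, $s$ and a value $c$ of the rounded sum. We must maximize $\sum_xp_x|f(x)-c-s|$ subject to the bag constraints and to the rounded sum being $c$.

Both sums consist of one-vertex terms, so dynamic programming solves this exactly. A state at a node records the values on its bag and the partial sum over the vertices occurring only strictly below it. We store the best partial objective for each state, and combine children by trying all compatible pairs of states.

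With this separation oracle, the ellipsoid method [GLS] solves (1) in time
$$(hR/\delta)^{O(w)}n^{O(1)}=(w/\delta)^{O(w)}n^{O(1)}.$$
Here we used $(\log n)^{O(w)}\le(2w)^{O(w)}n$. Taking $H$ to be the input graph proves (b).

For (c) we use the following theorem, due to [FKS] with the bound of [CCLMST]. *A weighted planar graph of diameter $D$ can be embedded in polynomial time into a graph of treewidth $O(\eta^{-4})$, so that no distance decreases and none increases by more than $\eta D$.*

The subgraph induced by $B(o,2R)$ has diameter at most $4R$ and contains all shortest paths between points of $B'$. Apply the theorem to it with $\eta=\delta/(4R)$. This gives $H$ with $w=O(\delta^{-12})$ and proves (c).

### 3.4 General metrics

We use a semidefinite relaxation and Gaussian projection; compare [N]. Let $S(p)$ be the maximum of $\sum_xp_x\|F(x)-\mu F\|^2$ over Lipschitz maps $F:X\to\ell_2^n$ with $F(o)=0$. This is a semidefinite program in the Gram matrix of $F$. By Cauchy–Schwarz, $E(p)^2\le S(p)$.

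Put $S^*=\min_pS(p)$. Lemma 2 bounds $S^*$ from below, so the ellipsoid method finds $p$ with $S(p)\le2S^*$ in polynomial time.

By the minimax theorem, some Lipschitz $F$ has $\|F(x)-\mu F\|^2\ge S^*$ for every $x$. For a standard Gaussian vector $g$, put $f=\langle g,F\rangle$. The Lipschitz constant of $f$ is a maximum of fewer than $n^2$ centered Gaussians of variance at most 1. Its expectation is therefore at most $2\sqrt{\ln n}$. For an optimal distribution $p^*$,
$$\sqrt{2S^*/\pi}\le\mathbb E\ p^*|f-\mu f|\le2\sqrt{\ln n}\cdot\mathrm{OPT}.$$
This proves (d). ∎

## 4. Proof of Theorem B

Let $G$ be a graph on a set $Y$ of even size $N$, and let $\nu$ be uniform on $Y$. A *separation* is a partition $Y=A\sqcup B\sqcup Z$ with no $A$–$B$ edge and $|A|,|B|\le N/2$. Let $\kappa=\kappa(G)$ be the minimum of $\nu(Z)$ over separations.

Fix $\xi$ with $8/N\le\xi\le1/4$, and put $\tau=\xi^2/48$. Let $\rho$ be any metric on $Y$, of diameter at most $D$, such that
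$$\rho=2-\tau\ \text{ on edges},\qquad \rho\ge2\ \text{ on all other pairs of distinct points}.\tag{2}$$

Against uniform sampling, the adversary's best bounded function will encode a minimum separation. The difficulty is that the sampler may choose another distribution. The next lemma shows that this gains almost nothing.

### 4.1 The game on $Y$

**Lemma 4.**

- (i) For every distribution $q$ on $Y$, some Lipschitz $g:Y\to[-1,1]$ has $q|g-\nu g/3|\ge1-\tau(\kappa+2\xi)$.
- (ii) For every $R\ge1$, every Lipschitz $g:Y\to[-R,R]$ has $\nu|g-\nu g/3|\le R-\tau\kappa+\tau^2$.

*Proof of (i).* First suppose $q(S)\le\nu(S)+\xi$ for all $S\subseteq Y$. Take an optimal separation. Choose $\sigma:Y\to\{\pm1\}$ equal to $1$ on $A$ and $-1$ on $B$, with $\nu\sigma=0$. Put $g=\sigma(1-\tau1_Z)$.

An edge either meets $Z$ or has equal values of $g$ at its ends, so $g$ is Lipschitz. Since $|\nu g|\le\tau$ and $|q\sigma|\le2\xi$,
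$$q|g-\nu g/3|\ge q(\sigma g)-\tfrac13(\nu g)(q\sigma)\ge1-\tau(\kappa+\xi)-\tfrac23\tau\xi.$$

Otherwise, let $S_j$ consist of the $j$ points of largest $q$-mass. The sequence $q(S_j)-j/N$ is concave, vanishes at $j=0$ and $j=N$, and somewhere exceeds $\xi$. Hence it is at least $\xi j/N$ for $j\le N/2$.

As $\xi\ge8/N$, we can choose $j$ with $\frac12-\frac\xi4\le\frac jN\le\frac12-\frac\xi8$. Then
$$q(S_j)\ge\tfrac12-\tfrac\xi4+\tfrac{3\xi}8=\tfrac12+\tfrac\xi8.$$
Let $\sigma$ be $1$ on $S_j$ and $-1$ elsewhere, so that $\nu\sigma\le-\xi/4$ and $q\sigma\ge\xi/4$. The function $g=(1-\tau/2)\sigma$ is Lipschitz, and
$$q|g-\nu g/3|=(1-\tau/2)\bigl(1-\tfrac13(\nu\sigma)(q\sigma)\bigr)\ge(1-\tau/2)(1+\tau)\ge1.$$

*Proof of (ii).* Let $\sigma:Y\to\{\pm1\}$ be the sign of $g-\nu g/3$, chosen arbitrarily at zeros. Put $s=\nu\sigma$ and $u=R-\sigma g\ge0$. Then $\nu g=Rs-\nu(\sigma u)$, so
$$\nu|g-\nu g/3|=R-\nu u-\tfrac13s\,\nu g\le R-(1-|s|/3)\,\nu u-s^2/3.\tag{3}$$

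Every edge $xy$ with $\sigma(x)\ne\sigma(y)$ satisfies $u(x)+u(y)\ge2R-(2-\tau)\ge\tau$. Choose $\theta$ uniformly in $(0,\tau)$. Let $Z$ contain the points with $\sigma=1$ and $u\ge\theta$, and the points with $\sigma=-1$ and $u\ge\tau-\theta$. Then $Z$ meets every such edge, and $\mathbb E\,\nu(Z)\le\nu u/\tau$.

Adding at most $|s|N/2$ points of the larger sign class to $Z$ gives a separation. Thus $\nu u\ge\tau(\kappa-|s|/2)$. Substituting in (3) gives the upper bound
$$R-\tau\kappa+\tau|s|-s^2/3\le R-\tau\kappa+\tau^2.\qquad∎$$

### 4.2 Two anchors

We add two distant points. They remove the adversary's incentive to use a large range on $Y$, and they make $\kappa$ readable from a good distribution.

Let $L\ge\max(6D,3/\xi)$ and $X=Y\cup\{a,b\}$. Extend $\rho$ to a metric $d$ by
$$d(a,b)=2L,\qquad d(a,y)=d(b,y)=L+1\quad(y\in Y).$$
Let $\mu$ give mass $1/3$ to each of $a$ and $b$, and equal $\nu/3$ on $Y$. Put
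$$\lambda=\frac{L+1}2,\qquad \psi(t)=\frac{(L+1)(1-2t)}6.$$

**Lemma 5.** We have $|\mathrm{OPT}-(\lambda-\tau\kappa/8)|\le\tau\xi$. Every $p$ with $E(p)\le\mathrm{OPT}+\tau\xi/2$ satisfies $|\psi(p(Y))-\tau\kappa/8|\le\tau\xi$.

*Proof.* Write $t=p(Y)$, and define
$$\begin{aligned}U(t)&=(1+t)(L+1)/3=\lambda-\psi(t),\\ V_z(t)&=(1-t)L+t(1-z)=\lambda-\frac z2+3\psi(t)\frac{L-1+z}{L+1}.\end{aligned}$$

*Lower bound.* The function equal to $0$ on $Y$ and to $L+1$ at both anchors has error $U(t)$.

Next write $p|_Y=tq$, and take $g$ from Lemma 4(i). Extend it by $(f(a),f(b))=\pm(L,-L)$. Both extensions are Lipschitz and have mean $\nu g/3$. Their average error is $(1-t)L+t\,q|g-\nu g/3|$. Thus every $p$ satisfies
$$E(p)\ge\max\{U(t),\ V_{\tau(\kappa+2\xi)}(t)\}.\tag{4}$$

*Upper bound.* Let $0\le t\le1/2$. Let $p$ equal $t\nu$ on $Y$ and give mass $(1-t)/2$ to each anchor. We claim that
$$E(p)\le\max\{U(t),\ V_{\tau\kappa-\tau^2}(t)\}.\tag{5}$$

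Translate a given $f\in\mathrm{Lip}$ so that $f(a)=-f(b)$. Put $h=|f(a)|\le L$, $g=f|_Y$ and $c=\mu f=\nu g/3$. Then $|g|\le R:=L+1-h$, and $R\ge1$. The error on $f$ is
$$(1-t)\max(h,|c|)+t\,\nu|g-c|.$$
Also $|g-3c|\le D$ on $Y$. There are three cases.

- If $|c|\le h$, Lemma 4(ii) bounds the error by $(1-t)(L+1-R)+t(R-\tau\kappa+\tau^2)$. Since $t\le1/2$ and $R\ge1$, this is at most $V_{\tau\kappa-\tau^2}(t)$.
- If $|c|>h$ and $|c|\ge D/2$, then $g-c$ does not change sign. The error is $(1+t)|c|\le U(t)$.
- If $h<|c|<D/2$, the error is at most $2D\le U(t)$.

This proves (5).

*Conclusion.* In (5), choose $t$ with $\psi(t)=\tau\kappa/8$. This gives
$$\mathrm{OPT}\le\lambda-\tau\kappa/8+\tau^2/2.$$
Any $p$ as in the statement therefore has $E(p)\le\lambda-\tau\kappa/8+\tau\xi$. With $t=p(Y)$, the first term of (4) gives $\psi(t)\ge\tau\kappa/8-\tau\xi$. The second gives
$$\psi(t)\le\frac{L+1}{L-1}\,\tau\Bigl(\frac\kappa8+\frac{2\xi}3\Bigr)\le(1+\xi)\,\tau\Bigl(\frac\kappa8+\frac{2\xi}3\Bigr)\le\frac{\tau\kappa}8+\tau\xi.$$
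Applying this to an optimal $p$, and using $\mathrm{OPT}\ge\lambda-\psi(t)$, gives the lower bound on OPT. ∎

Replace each anchor by $N$ coincident copies. This gives a pseudometric on $3N$ points, with uniform measure and the same game.

**Corollary 6.** Let $d'$ be a metric on these $3N$ points that differs from this pseudometric by at most $\eta=\tau\xi/8$. Put $\varepsilon=\tau\xi/(4L)$. A $(1+\varepsilon)$-approximate distribution or value for $d'$ determines $\kappa$ to within $11\xi$.

*Proof.* By stability, the optimum $\mathrm{OPT}'$ for $d'$ is within $\eta$ of OPT. In particular $\mathrm{OPT}'\le L$. An approximate distribution therefore satisfies
$$E(p)\le\mathrm{OPT}+2\eta+\varepsilon L=\mathrm{OPT}+\tau\xi/2.$$
An approximate value is within $\eta+\varepsilon L=3\tau\xi/8$ of OPT. In both cases apply Lemma 5. ∎

### 4.3 Four-dimensional Euclidean space

Minimum Bisection asks for the least number of edges between two equal halves of a graph. It is NP-hard [GJS]. Balanced vertex separators are also known to be hard [BJ], but we need a geometric version.

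**Lemma 7.** Given a loopless multigraph $G_0$ of even order, one can construct in polynomial time a set $Y\subset\mathbb Z^3$ of even size, with polynomially bounded coordinates, such that the following holds. If $G$ is the unit-distance graph on $Y$, then $|Y|\kappa(G)$ equals the bisection width of $G_0$.

*Proof.* Number the vertices $1,\dots,v$ and the edges $1,\dots,M$, where we may assume $M\ge1$. Put $K=4vM$. The set $Y$ consists of:

- a *sheet* $\{1,\dots,K\}^2\times\{2i\}$ for each vertex $i$;
- a *wire* for each edge $e$ with ends $i<j$, made of $(0,2e,2i)$, $(0,2e,2j)$ and the points $(-1,2e,z)$ with $2i\le z\le2j$;
- isolated points $(-3,2l,0)$ for $1\le l\le W$, where $W\le K$ is the total number of wire points.

Thus $N=|Y|=vK^2+2W$. Each wire is a path joining its two sheets and touching nothing else.

Given a bisection of $G_0$, put one point from the wire of each cut edge into $Z$. Assign the sheets and their attached wire pieces to their sides. Distribute the isolated points so that each side has at most $W$ non-sheet points. This is a separation, so $N\kappa$ is at most the bisection width.

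Conversely, take an optimal separation. By the previous paragraph, $|Z|\le M$. In each sheet, the rows and columns that avoid $Z$ form a connected *core* of at least $K^2-M^2$ points. Each core lies in $A$ or in $B$. Since
$$(v/2+1)(K^2-M^2)>vK^2/2+W=N/2,$$
each side contains exactly $v/2$ cores. This defines a bisection of $G_0$.

For a cut edge $e$, take its wire together with the rows of second coordinate $2e$ in its two sheets. This path meets both cores, so it meets $Z$. The paths for different edges are disjoint. Hence at most $|Z|$ edges are cut. ∎

*Proof of Theorem B(a).* Repeat every edge of a Minimum Bisection instance 200 times, and apply Lemma 7. Take $\xi=8/N$. Then $N\kappa$ is a multiple of 200, so an estimate of $\kappa$ within $11\xi=88/N$ determines it exactly.

Place $y\in Y$ at $y'=((2-\tau)y,0)\in\mathbb R^4$. These distances satisfy (2), because $\sqrt2(2-\tau)>2$. Let $D$ be a polynomially bounded integer that bounds both the diameter and all norms $\|y'\|$.

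With $\eta=\tau\xi/8$, let $r$ be the least odd integer with $r\ge12D/\eta$. Put $L=(r^2-1)/2$. Then $L\ge\max(6D,3/\xi)$ and $r^2+L^2=(L+1)^2$.

Place $a$ and $b$ at $(r,0,0,\pm L)$. Their distance is $2L$, and
$$\bigl|\,\|a-y'\|-(L+1)\bigr|\le\frac{D^2+2rD}{L+1}\le\frac{6D}r\le\frac\eta2.$$
The same holds for $b$. Replace each anchor by $N$ equally spaced points on an axis-parallel segment of length $\eta/4$ starting at that anchor.

The resulting $n=3N$ distinct points satisfy the hypothesis of Corollary 6, and $1/\varepsilon=4L/(\tau\xi)$ is polynomial in $n$. All coordinates are polynomially bounded rationals with a polynomially bounded common denominator. Scaling makes them integers. ∎

### 4.4 General metrics

We use the following consequence of Khot's quasi-random PCP [K]. See also [AMS], which applies it through incidence graphs, as we do.

*For every $\zeta>0$ there are an integer $s$, constants $0<c_0<c_1\le1$, and a randomized reduction from SAT running in time $2^{O(n^\zeta)}$. It outputs a list of $M$ $s$-tuples over a set $\Omega$ of even size, in which all elements occur equally often. With high probability, the following holds. If the formula is satisfiable, some half of $\Omega$ contains at least $c_1M$ of the tuples. Otherwise, every half contains at most $c_0M$ of them.*

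Here $c_1\approx2^{1-s}$ and $c_0\approx2^{-s}$. By repeating the list, we may assume that $M$ is even and larger than any given constant. Let $c^*M$ be the largest number of tuples inside a half of $\Omega$.

Build $G$ from two cliques. The first has $sM/|\Omega|$ copies of each element and $M$ dummy vertices. The second has one vertex per tuple. Join each tuple to all copies of its elements. Thus $N=(s+2)M$.

We claim that the maximum of $|A|+|B|$ over separations is $N/2+c^*M$. To attain it, let $A$ be the tuples inside a best half. Let $B$ be the dummies and the copies of the elements outside that half.

For the upper bound we may assume that $A$ and $B$ are nonempty. Up to exchanging them, $A$ then consists of tuples and $B$ lies in the first clique. Suppose the tuples in $A$ use $(1/2+x)|\Omega|$ elements.

- If $x\le0$, then $|A|\le c^*M$ and $|B|\le N/2$.
- If $x>0$, then $|B|\le N/2-xsM$. Deleting $x|\Omega|$ of the used elements destroys at most $xsM$ tuples, so $|A|\le c^*M+xsM$.

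This proves the claim, so $\kappa=\frac12-\frac{c^*}{s+2}$.

Take $\xi=(c_1-c_0)/(25(s+2))$ and $L=\lceil3/\xi\rceil$. Let $\rho$ be $2-\tau$ on edges and $2$ on other pairs, so that $D=2$. Put the copies of each anchor at mutual distance $\eta$.

Corollary 6 now applies with an $\varepsilon$ that depends only on $\zeta$. Its accuracy $11\xi$ distinguishes $c^*\le c_0$ from $c^*\ge c_1$. A PTAS would therefore decide SAT in randomized time $2^{O(n^\zeta)}$ for every $\zeta>0$. This proves B(b). ∎

## 5. Proof of Theorem C

Assume $n>k$. Find an optimal $k$-median set $C$ by exhaustive search. Let $c(x)$ be a point of $C$ nearest to $x$, and put $r(x)=d(x,C)$. Scale so that $\mu r=1$. Then $r\le n$, and
$$\mu\,d(\cdot,S)\ge1\quad\text{whenever }1\le|S|\le k.\tag{6}$$
Let $Q_0$ be the image of $\mu$ under $c$. Then $|Q_0f-\mu f|\le1$ for all $f\in\mathrm{Lip}$, so $\mathrm{OPT}_k\le1$.

**Lemma 8.** $\mathrm{OPT}_k$ is bounded below by an explicit positive constant depending only on $k$ and $\beta$.

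*Proof.* For $j\in\mathbb Z$, take a maximal $2^j/8$-separated subset of $\{x:2^j\le r(x)<2^{j+1}\}$. For each of its points $z$, define the bump
$$b_z=\max\{0,\ 2^j/4-d(\cdot,z)\}.$$
If $b_z(x)>0$, then $\frac34 2^j<r(x)<\frac94 2^j$. Hence $b_z\le r$, and at most $K=2^{O(\beta)}$ bumps are positive at any point. Every sum $\sum_z\pm b_z$ is therefore $2K$-Lipschitz.

Let $e=E(\Pi)$ and $Q\sim\Pi$. Independent random signs satisfy $\mathbb E|\sum_z\pm a_z|\ge\max_z|a_z|$. Testing with the signed sums, and with $r$, gives
$$\mathbb E\max_z|Qb_z-\mu b_z|\le2Ke,\qquad \mathbb E|Qr-1|\le e.$$

Put $\theta=1/(128k)$. We may assume $e\le\theta/(8K)$. By Markov's inequality, with probability at least $1/2$ the rule $Q$ is *good*, meaning that $Qr\le2$ and $|Qb_z-\mu b_z|\le\theta$ for all $z$.

Let $W=\{z:\mu b_z\ge\theta\}$. Since $\sum_zb_z\le Kr$, we have $|W|\le K/\theta$. Assign each atom $x$ of a good rule to a point of $C\cup W$ as follows.

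- If $Q_xr(x)\le1/(4k)$, assign it to $c(x)$.
- Otherwise choose a bump center $z$ with $d(x,z)\le r(x)/8$ and $b_z(x)\ge r(x)/16$. Then $Qb_z\ge2\theta$, so $z\in W$. Assign $x$ to $z$.

The assigned points form a set $S\subseteq C\cup W$ with $|S|\le k$ and $Q\,d(\cdot,S)\le\frac14+\frac28=\frac12$. By (6), $Q$ errs by at least $1/2$ on $d(\cdot,S)$.

There are at most $(k+K/\theta)^k$ possible sets $S$. Testing with the most likely one gives $e\ge\frac14(k+K/\theta)^{-k}$. ∎

It now suffices to achieve additive error $6\delta$ for any fixed $0<\delta\le1/3$.

**Step 1: move the nodes to a net.** Take nets of radius $\delta2^{j-1}$ in the balls of radius $2^j$ about the points of $C$, for $0\le j\le\lceil\log_2n\rceil$. Together with $C$, they form a set $N$ of size $k\delta^{-O(\beta)}\log n$. Every $x$ lies within $\delta(1+r(x))$ of $N$.

An optimal $\Pi$ has $\mathbb E\,Qr\le2$. Moving its nodes to $N$ therefore increases its error by at most $3\delta$. The new distribution, still called $\Pi$, satisfies $E(\Pi)\le2$ and hence $\mathbb E\,Qr\le3$.

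**Step 2: choose bounded coordinates.** Form a tree on $N$ from a minimum spanning tree of $C$ and the pendant edges $\{x,c(x)\}$ for $x\in N\setminus C$. Orient its edges arbitrarily. For an edge $e=(x,y)$ of length $\ell_e$, let $N_e$ be the component containing $y$ after deleting $e$. Put
$$u_e(Q)=\ell_e\,(Q-Q_0)(N_e),\qquad v_e(f)=\frac{f(y)-f(x)}{\ell_e}.$$
Add one more coordinate, $u_0(Q)=1$ and $v_0(f)=Q_0f-\mu f$. For $Q$ supported on $N$ and $f\in\mathrm{Lip}$, summation by parts gives
$$Qf-\mu f=\langle u(Q),v(f)\rangle,\qquad v(f)\in[-1,1]^{|N|}.\tag{7}$$

The pendant edges contribute $Qr$ to $\|u(Q)\|_1$. An edge $e$ of the minimum spanning tree splits $C$ into sets $C'$ and $C''$ at distance $\ell_e$. The Lipschitz function $g=\min\{\ell_e,d(\cdot,C')\}$ is $0$ on $C'$ and $\ell_e$ on $C''$. Hence
$$|u_e(Q)|=|Q(g\circ c)-Q_0g|\le Qr+|Qg-\mu g|+1.$$
This has expectation at most 6, so $\mathbb E\|u(Q)\|_1\le1+3+6(k-1)\le6k$.

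Put $U=6k/\delta$, and replace every rule with $\|u(Q)\|_1>U$ by $Q_0$. This happens with probability at most $\delta$, so it costs at most $\delta$.

**Step 3: solve a finite game.** Fix a $k$-element set $S\subseteq N$. On rules supported in $S$, the map $u$ is affine in the weights and has at most $2k-1$ nonconstant coordinates. Divide the range $[-U,U]$ of each of these coordinates into intervals of length at most $\delta/(2k)$. By linear programming, select one rule with $\|u\|_1\le U$ from every resulting box that contains one.

Doing this for all $S$ gives a polynomial-size family $\mathcal R$. By (7), replacing each rule by the representative of its box costs at most $\delta$. Thus some distribution on $\mathcal R$ has error at most $\mathrm{OPT}_k+5\delta$.

Similarly, divide $[-1,1]^{|N|}$ into cubes of side at most $\delta/U$. By linear programming, select one $f\in\mathrm{Lip}$ for every cube that contains some $v(f)$. This gives a family $\mathcal F$ of size $(U/\delta)^{O(|N|)}$, which is polynomial in $n$ because $|N|=O(\log n)$. By (7), replacing $f$ by its representative changes the error of every rule in $\mathcal R$ by at most $\delta$.

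Finally, solve the matrix game on $\mathcal R\times\mathcal F$ with payoff $|Qf-\mu f|$. Its value is at most $\mathrm{OPT}_k+5\delta$. Its minimizing strategy therefore has error at most $\mathrm{OPT}_k+6\delta$ against all Lipschitz functions. With Lemma 8, this proves Theorem C. ∎
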